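\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{open}{Open Problem}

\title[Prescribed periods for superquadratic Hamiltonians]
{Nonexistence and existence of orbits of prescribed period for superquadratic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine whether superquadratic growth can replace the Ambrosetti--Rabinowitz condition in the two classical theorems on orbits of prescribed period for autonomous Hamiltonian systems. In the theorem of Rabinowitz it cannot: for every $n\ge2$ we construct a smooth Hamiltonian on $\R^{2n}$, growing at least like $|z|^{8/3}$, which has no nonconstant orbit of a given period. In the theorem of Ekeland and Hofer on minimal periods of convex systems it can, with no substitute hypothesis.
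\end{abstract}
\maketitle

\section{Introduction}

Finding solutions with a given period $T$ of the autonomous system
\begin{equation}\label{HS}
\dot z=J\nabla H(z),\qquad z(t)\in\R^{2n},
\end{equation}
is one of the problems around which modern critical point theory was built. Its two basic results concern Hamiltonians which are flat at the origin and satisfy the Ambrosetti--Rabinowitz condition
\begin{equation}\label{AR}
0<\mu H(z)\le z\cdot\nabla H(z)\quad\text{for some }\mu>2\text{ and all large }|z|.
\end{equation}
Rabinowitz \cite{Ra78} proved that every $T>0$ is then the period of a nonconstant solution. Ekeland and Hofer \cite{EH85} proved that every $T>0$ is a minimal period if, in addition, the Hessian of $H$ is positive definite away from the origin.

The geometry of the minimax arguments requires only that $H(z)/|z|^2\to\infty$. Condition \eqref{AR} is there to provide a priori bounds, and much work has gone into relaxing it; see \cite{CEL,Fei,LZ,XZ} and their references. In all the results known to us it is exchanged for another hypothesis on the derivatives of $H$. This leaves open the question of whether superquadratic growth is sufficient by itself. We answer it for both theorems: \emph{in general it is not sufficient, even when $H$ dominates a power $|z|^\mu$ with $\mu>2$, but for convex Hamiltonians it is.}

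Section \ref{main} contains the statements and a comparison with the literature, and Section \ref{plan} explains the ideas. The proofs occupy Sections \ref{model}--\ref{proofs}. Two remaining questions are stated in Section \ref{final}.

\section{Main results}\label{main}

We use the following hypotheses.
\begin{itemize}
\item[\bf(H1)] $H\in C^1(\R^{2n})$, $H\ge0$, and $H(z)=o(|z|^2)$ as $z\to0$.
\item[\bf(H2)] $H(z)/|z|^2\to+\infty$ as $|z|\to\infty$.
\item[\bf(H3)] $H$ is of class $C^2$, and $H''(z)$ is positive definite for $z\ne0$.
\end{itemize}
Our first result says that (H1) and (H2) do not imply the conclusion of Rabinowitz's theorem.

\begin{theorem}\label{counter}
Let $n\ge2$, $T>0$ and $\mu=8/3$. There are $c>0$ and $H\in C^\infty(\R^{2n})$, positive away from the origin and satisfying (H1), such that
\[
H(z)\ge c|z|^{\mu}\quad\text{for all large }|z|,
\]
and such that $z\equiv0$ is the only $T$-periodic solution of \eqref{HS}.

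If $n\ge2^{m+2}$ for an integer $m\ge1$, the same holds with $\mu=2(4/3)^m$.
\end{theorem}

In particular, no power growth from below is sufficient in all dimensions. Under convexity the answer is the opposite one.

\begin{theorem}\label{convex}
Let $n\ge1$ and $T>0$, and let $H\in C^1(\R^{2n})$ be convex and satisfy (H2).
\begin{itemize}
\item[(i)] System \eqref{HS} has nonconstant $T$-periodic solutions of arbitrarily large supremum norm.
\item[(ii)] If (H1) and (H3) hold, then \eqref{HS} has a solution of minimal period $T$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{counter} excludes all the minimal periods $T,T/2,T/3,\dots$ at once. It has no bearing on Rabinowitz's minimal period conjecture, in which \eqref{AR} is assumed.
\end{remark}

\begin{remark}
The restriction $n\ge2$ is necessary. A Hamiltonian as in Theorem \ref{counter} has no critical point other than $0$. So for $n=1$ each level $\{H=E\}$, $E>0$, would be a closed orbit of period $S'(E)$, where $S(E)$ is the enclosed area. Since $S(E)/E$ tends to $\infty$ at $0$ and to $0$ at $\infty$, the function $S'$ takes every positive value.
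\end{remark}

\begin{remark}
Theorem \ref{convex} follows from a quantitative result, Theorem \ref{local} in Section \ref{proofs}, which makes no assumption at infinity. That result also applies to convex Hamiltonians which blow up on the boundary of a bounded domain, and to second order systems with convex potentials.
\end{remark}

We now describe the earlier results, beginning with those related to Theorem \ref{counter}. Rabinowitz obtained a nonconstant $T$-periodic solution under (H1) and \eqref{AR} in \cite{Ra78}, and solutions of arbitrarily large norm under \eqref{AR} alone in \cite{Ra83}. Fei \cite{Fei} replaced \eqref{AR} by (H2), a lower bound $z\cdot\nabla H-2H\ge c|z|^\beta$ at infinity, and a power bound on $|\nabla H|$. Liu and Zhang \cite{LZ} work with anisotropic conditions of the same kind. Theorem \ref{counter} shows that some hypothesis beyond (H2) is unavoidable in such results.

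For convex systems the dual action of Clarke and Ekeland \cite{CE} is available. Minimal periods in the superquadratic case were first obtained by Ambrosetti and Mancini \cite{AM}, under an additional condition on the Legendre transform, and then by Ekeland and Hofer \cite{EH85} under (H1), (H3) and \eqref{AR}. Dong and Long \cite{DL} weakened (H3) while keeping \eqref{AR}. Results without \eqref{AR} were proved in \cite{LZ}, and by Xiao and Zhu \cite{XZ} under conditions of Nehari type. The work closest to Theorem \ref{convex} is that of Coti Zelati, Ekeland and Lions \cite{CEL}. They obtain a priori bounds from the Morse index, assuming that the least eigenvalue of $H''$ tends to infinity. The recent minimal period theorems of Zhou \cite{Zh} for reversible systems, and of Duan and Wu \cite{DW} for even potentials, assume either this or \eqref{AR}.

A convex function satisfying (H2) may be almost affine on a sequence of very long radial segments. Then $H''$ does not tend to infinity, $z\cdot\nabla H-2H$ is unbounded below, and $H/|z|^2$ is not monotone along rays. Theorem \ref{convex} covers these Hamiltonians too.

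\medskip
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}
\item We identify $\R^{2n}$ with $\C^n$ by $z=q+ip$. Then $J$ is multiplication by $i$, and $\omega(x,y)=Jx\cdot y$, where the dot is the real scalar product.
\item $B_R$ is the closed ball of radius $R$ centered at $0$, and $\jp{x}=(1+|x|^2)^{1/2}$. The inverse transpose of a matrix $M$ is $M^{-\top}$.
\item For a $T$-periodic loop $x$ we put $a(x)=\int_0^T\omega(x,\dot x)\,dt$. The \emph{action} of a $T$-periodic solution of \eqref{HS} is
\[
\mathcal A(z)=\int_0^T\Big(\tfrac12z\cdot\nabla H(z)-H(z)\Big)dt .
\]
If $H\ge0$, a solution with positive action is nonconstant.
\item The letters $c,C$ stand for positive constants whose values are unimportant.
\end{enumerate}

\section{Discussion and plan of the proofs}\label{plan}

Put $I_j=|z_j|^2/2$ and $s=\sum_jI_j$, and consider first the Hamiltonian $g(s)+\sum_j(j-1)I_j$. The coordinate $z_j$ rotates with frequency $g'(s)+j-1$. No two of these frequencies are congruent modulo $n$, so all orbits of period $2\pi/n$ lie on the complex coordinate axes, however fast $g$ grows. To remove these orbits as well, we slow the Hamiltonian down in a tube of fixed width around each axis. Between the slow core and the fast exterior the frequencies have to cross many integers. We arrange the transition so that at every such crossing their differences are the same as before.

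The resulting Hamiltonian is only quadratic on the axes. However, periods are invariant under symplectic changes of variables, and growth rates are not. We coil the tubes so that their points at distance $R$ from the origin are brought within distance $CR^{3/4}$, and this gives Theorem \ref{counter}. That long thin sets fit symplectically into small balls is well known from symplectic folding \cite{LM,Sch}, and cotangent lifts of expanding maps are used for related purposes by Guth \cite{Gu}. We need a single diffeomorphism of the whole space, and we construct it explicitly.

For Theorem \ref{convex} we truncate $H$ and find a mountain pass point of the dual action. It has Morse index at most one and minimal period $T$; this part follows Hofer \cite{Ho} and Ekeland and Hofer \cite{EH85,EH87}. As in \cite{CEL}, and in the work of Bahri and Lions \cite{BL} on elliptic equations, the index is then used to remove the truncation. The new ingredient is the inequality
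\[
T\,H(z)\le a(z)\le 8(n+1)^2\,(\ind(z)+1)\,\|z\|_\infty^2 ,
\]
whose constant does not depend on $H$. With (H2) it bounds $z$ at once. Its proof consists in dilating different arcs of the orbit by different factors. The Hessian of $H$ drops out of the corresponding second variation.

Sections \ref{model} and \ref{fold} contain the two steps of the counterexample. The index inequality is proved in Section \ref{index}, and the dual functional is studied in Section \ref{dual}. The pieces are assembled in Section \ref{proofs}.

\section{An integrable Hamiltonian which misses one period}\label{model}

We start with the function which performs one crossing.

\begin{lemma}\label{layer}
There is $\theta\in C^\infty(\R^2)$ with $\theta\ge0$ and $0\le\theta_x\le1$ such that:
\begin{itemize}
\item[(i)] $\theta(x,y)=0$ if $x\le-1$ or $y\le0$;
\item[(ii)] for $y\ge1$ the function $\theta$ does not depend on $y$, and $\theta\ge x$, with equality if $x\ge1$;
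\item[(iii)] $\theta_y=0$ at every point where $\theta_x=\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta:\R\to[0,1]$ be smooth, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Let $F$ be the convolution of $|x|/2$ with an even mollifier which is positive exactly on $(-1,1)$. Then $F$ is even, $F(x)\ge|x|/2$ with equality for $|x|\ge1$, $|F'|\le\frac12$, and $F'>0$ on $(0,\infty)$. Choose a smooth positive function $v_0$ on $\R$ with $v_0(x)=-x$ for $x\le-1$ and $-1\le v_0'<0$. Set
\begin{align*}
v(x,y)&=\big(1-\beta(2y-1)\big)v_0(x)-\beta(2y-1)\,x,\\
\theta(x,y)&=\beta(2y)\big(F(v(x,y))+x/2\big).
\end{align*}
We have $v\ge-x$ and $-1\le v_x<0$. Hence $\theta\ge0$ and
\[
\theta_x=\beta(2y)\big(F'(v)v_x+\tfrac12\big)\in[0,1].
\]
Since $v=-x$ when $x\le-1$ or $y\ge1$, we get (i) and (ii). If $y\le\frac12$, then $v=v_0>0$, so $\theta_x<\frac12$. If $y>\frac12$ and $\theta_x=\frac12$, then $F'(v)=0$, so $\theta_y=F'(v)v_y=0$. This proves (iii).
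\end{proof}

Next we stack infinitely many copies of $\theta$ in a strip of finite width.

\begin{lemma}\label{stack}
Let $\Lambda:[0,\infty)\to[0,\infty)$ be nondecreasing. There is $h\in C^\infty(\R^2)$ such that:
\begin{itemize}
\item[(i)] $h(s,r)\ge s/2$, with equality if $s\le2$ or $r\le0$;
\item[(ii)] for $r\ge\frac12$ the function $h$ does not depend on $r$, and $h(s,r)\ge\Lambda(s)$ if $s\ge4$;
\item[(iii)] $h_r=0$ at every point where $h_s\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For each integer $m\ge2$ choose finitely many disjoint nondegenerate closed intervals in $(m,m+1)$, more than $\Lambda(m+3)$ in number. List all these intervals from left to right as $[s_k-\eps_k,s_k+\eps_k]$, $k\ge1$. Put $r_k=\frac12(1-2^{-k})$ for $k\ge0$, and
\[
h(s,r)=\frac s2+\sum_{k\ge1}\eps_k\,\theta\Big(\frac{s-s_k}{\eps_k},\frac{r-r_{k-1}}{r_k-r_{k-1}}\Big).
\]
The $k$-th term vanishes for $s\le s_k-\eps_k$, so the sum is locally finite and $h$ is smooth. Property (i) is clear. For $r\ge\frac12$ the $k$-th term is independent of $r$ and at least $s-s_k$. Thus, if $s\in[m+2,m+3]$, each interval chosen in $(m,m+1)$ contributes at least $1$. This gives (ii).

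Suppose that $h_r(s,r)\ne0$. Then $\theta_y\ne0$ in some term, say the $k$-th. This forces $r_{k-1}<r<r_k$ and $s>s_k-\eps_k$. By Lemma \ref{layer}, each earlier term contributes $1$ to $h_s$, each later term contributes $0$, and the $k$-th contributes a number in $[0,1]\setminus\{\frac12\}$. So $h_s\in[k-\frac12,k+\frac12]\setminus\{k\}$, which proves (iii).
\end{proof}

Now let $n\ge2$, and define on $\C^n$
\begin{equation}\label{K}
\begin{gathered}
I_j=\tfrac12|z_j|^2,\qquad s=\sum_jI_j,\qquad r=s-\max_jI_j,\\
K(z)=h(s,r)+\sum_{j=1}^n(j-1)I_j .
\end{gathered}
\end{equation}
Note that $\sqrt{2r}$ is the distance from $z$ to the union of the complex coordinate axes. Fix a smooth function $\chi$ on $[0,\infty)$ with $\chi(t)=t^2$ near $0$, $0<\chi'\le1$ on $(0,\infty)$, and $\chi'=1$ on $[1,\infty)$. Put $K_0=\chi\circ K$.

\begin{lemma}\label{noorbit}
The function $K_0$ is smooth, positive away from $0$, and $O(|z|^4)$ at $0$, and $K_0\ge K-1$. The only $2\pi/n$-periodic solution of $\dot z=J\nabla K_0(z)$ is $z\equiv0$.
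\end{lemma}

\begin{proof}
Near a point where $\max_jI_j$ is attained only once, $r$ is a linear function of $(I_1,\dots,I_n)$. At any other point $r\ge s/2$. There either $s<2$ or $r\ge1$, and in both cases $h$ is locally independent of $r$. Hence $K$ is a smooth function of $(I_1,\dots,I_n)$. If $l$ is an index for which $I_l$ is maximal, the derivatives $\nu_j=\partial K/\partial I_j$ are
\[
\nu_l=h_s+l-1,\qquad \nu_j=h_s+h_r+j-1\quad(j\ne l).
\]
The first assertions follow, since $K\ge s/2$ everywhere and $K=\sum_j(j-\frac12)I_j$ for $s\le2$.

The solutions for $K_0$ are $z_j(t)=\exp(i\chi'(K)\nu_jt)\,z_j(0)$. Suppose that a nonzero solution has period $2\pi/n$. Then $\chi'(K)\nu_j\in n\Z$ whenever $z_j\ne0$. If $K<1$, then $s<2$ and $\chi'(K)\nu_j=\chi'(K)(j-\frac12)\in(0,n)$ for all $j$, which is impossible.

So $K\ge1$ and $\chi'(K)=1$. Since $z_l\ne0$, we have $\nu_l\in n\Z$, and hence $h_s\in\Z$. By Lemma \ref{stack}, $h_r=0$. Also $r>0$, because $h_s(s,0)=\frac12$. Therefore $z_j\ne0$ for some $j\ne l$, and $j-l=\nu_j-\nu_l\in n\Z$. This contradicts $0<|j-l|<n$.
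\end{proof}

\section{Folding the slow region}\label{fold}

All diffeomorphisms in this section are smooth and onto. By a \emph{star} in $\R^d$ we mean the set of points within a given distance of a finite union of lines through the origin. The first lemma flattens a star, and the second coils it.

\begin{lemma}\label{flat}
Let $S$ be a star in $\R^d=\R^2\times\R^{d-2}$, $d\ge2$. There is a diffeomorphism $\phi_0$ of $\R^d$, with $D\phi_0$ and $(D\phi_0)^{-1}$ bounded, which maps $S$ into the product of a star in $\R^2$ and a bounded set. Moreover, the last $d-2$ rows of $D\phi_0(q)^{-\top}$ do not depend on $q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of lines which defines $S$. For a generic invertible matrix $L$, the lines of $L\Gamma$ project onto distinct lines of $\R^2$. So there is a smooth map $f:\R^2\to\R^{d-2}$, positively homogeneous of degree one outside the unit disc, whose graph contains $L\Gamma$ apart from a bounded set. Its derivative is bounded. Take for $\phi_0$ the map $L$ followed by $(q',q'')\mapsto(q',q''-f(q'))$. This map is bi-Lipschitz, and it sends $\Gamma$, apart from a bounded set, into finitely many lines of $\R^2\times\{0\}$. Finally,
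\[
(D\phi_0)^{-\top}=\begin{pmatrix}\mathrm{Id}&(Df)^\top\\0&\mathrm{Id}\end{pmatrix}L^{-\top}.\qedhere
\]
\end{proof}

\begin{lemma}\label{coil}
Let $S$ be a star in $\R^d$, $d\ge2$. There is a diffeomorphism $\phi$ of $\R^d$ such that
\[
|\phi(q)|\le C\jp{q}^{1/2}\quad\text{and}\quad\|D\phi(q)^{-1}\|\le C\qquad\text{for }q\in S .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{flat} it suffices to treat $d=2$, since a planar map can be extended by the identity in the other variables. We use polar coordinates $(\rho,\alpha)$. There are distinct angles $\alpha_1,\dots,\alpha_k$ and $M>0$ such that, outside a compact set, $S$ is covered by the strips
\begin{equation}\label{strips}
\alpha=\alpha_j+y/\rho,\qquad|y|\le M .
\end{equation}
Choose $\eps>0$ and a smooth function $w$ on the circle with $|w|\le1$ and $w(\alpha)=\alpha-\alpha_j$ for $|\alpha-\alpha_j|\le2\eps M$. Let $\varphi_\tau$ be the flow of $\alpha'=w(\alpha)$. Choose smooth functions $\tau,\sigma,\gamma$ on $[0,\infty)$ as follows:
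\begin{itemize}
\item $\tau=0$ near $0$, and $\tau(\rho)=\log(\eps\rho)$ for large $\rho$;
\item $\sigma'>0$, $\sigma(\rho)=\rho$ near $0$, and $\sigma(\rho)=\sqrt\rho$ for large $\rho$;
\item $|\gamma'|\le\frac12$, $\gamma=0$ near $0$, and $\gamma=1$ near infinity.
\end{itemize}
The three maps
\begin{align*}
\phi_1(\rho,\alpha)&=\big(\rho,\ \varphi_{\tau(\rho)}(\alpha)\big),\\
\phi_2(\rho,\alpha)&=\big(\sigma(\rho)-\gamma(\sigma(\rho))\,w(\alpha),\ \alpha\big),\\
\phi_3(\rho,\alpha)&=\big(\rho,\ \alpha+\gamma(\rho)\rho\big)
\end{align*}
equal the identity near the origin. They are diffeomorphisms of the plane, because $\phi_1$ and $\phi_3$ act diffeomorphically on each circle, and $\phi_2$ on each ray. Let $\phi=\phi_3\circ\phi_2\circ\phi_1$. For large $\rho$, the point \eqref{strips} is sent by $\phi_1$ to $(\rho,\alpha_j+\eps y)$, and hence by $\phi$ to the point with polar coordinates
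\[
\big(\sqrt\rho-\eps y,\ \alpha_j+\sqrt\rho\,\big).
\]
This gives the first estimate. In the coordinates $(\rho,y)$ the Euclidean metric and its pullback by $\phi$ are, respectively,
\[
d\rho^2+\Big(dy-\frac y\rho\,d\rho\Big)^2\quad\text{and}\quad
\Big(\frac{d\rho}{2\sqrt\rho}-\eps\,dy\Big)^2+\frac{(\sqrt\rho-\eps y)^2}{4\rho}\,d\rho^2 .
\]
As $\rho\to\infty$ they converge to $d\rho^2+dy^2$ and $\frac14d\rho^2+\eps^2dy^2$, uniformly for $|y|\le M$. So the second estimate holds outside a compact subset of $S$. On that subset it holds by continuity.
\end{proof}

A diffeomorphism $\phi$ of $\R^d$ induces two symplectic diffeomorphisms of $\C^d$,
\[
\phi^\sharp(q,p)=\big(\phi(q),D\phi(q)^{-\top}p\big),\qquad
\phi^\flat(q,p)=\big(D\phi(p)^{-\top}q,\phi(p)\big).
\]
Let $Z_M\subset\C^n$ be the set of points within distance $M$ of the union of the complex coordinate axes.

\begin{lemma}\label{squeeze}
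Let $n\ge2$ and $M>0$. There is a symplectic diffeomorphism $\Psi$ of $\C^n$ with $\Psi(0)=0$ and
\[
|\Psi(z)|\le C\jp{z}^{3/4}\qquad\text{for }z\in Z_M .
\]
If $n\ge2^{m+2}$, the exponent $3/4$ can be replaced by $(3/4)^m$.
\end{lemma}

\begin{proof}
The condition $\Psi(0)=0$ is achieved by a final translation. If $q+ip\in Z_M$, then $q$ and $p$ belong to the star $S$ of points within distance $M$ of the coordinate axes of $\R^n$. Take $\phi$ from Lemma \ref{coil}. For $z\in Z_M$ the point $(Q,P)=\phi^\sharp(z)$ satisfies
\[
|Q|\le C\jp{z}^{1/2},\qquad|P|\le C|z| .
\]
Let $g(P)=\jp{P}^{-1/4}P$. This radial map is a diffeomorphism of $\R^n$, and $Dg(P)$ is symmetric with eigenvalues at least $\frac34\jp{P}^{-1/4}$. Hence
\[
|g^\flat(Q,P)|\le\tfrac43\jp{P}^{1/4}|Q|+\jp{P}^{3/4}\le C\jp{z}^{3/4},
\]
and $\Psi=g^\flat\circ\phi^\sharp$ proves the first statement.

For the second, say that a subset of $\C^n$ has \emph{rank} $d$ if $z_{d+1},\dots,z_n$ are bounded on it. Take $\phi_0$ from Lemma \ref{flat} for the star $S$. On $\phi_0^\sharp(Z_M)$ the vector $(q_3,\dots,q_n)$ is bounded. By the last assertion of that lemma, $(p_3,\dots,p_n)$ lies in a fixed linear image of $S$, hence in a star $S'\subset\R^{n-2}$. Let $\tilde\phi_0$ be given by Lemma \ref{flat} for $S'$, and apply $\tilde\phi_0^\flat$ in the variables $z_3,\dots,z_n$. After these two maps, each of which is bounded by $C\jp{z}$, the image of $Z_M$ has rank $4$.

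Now suppose that a set has rank $d$ and $2d\le n$. On it each pair $(z_j,z_{d+j})$, $1\le j\le d$, stays at bounded distance from a coordinate axis of $\C^2$. Apply the first statement, in dimension two, to each of these pairs. The resulting map is bounded by $C\jp{z}^{3/4}$ on the set, and the image has rank $2d$. Doing this for $d=4,8,\dots,2^{m+1}$ gives the exponent $(3/4)^m$.
\end{proof}

\section{Boundedness of the orbits with bounded index}\label{index}

We turn to convex systems. In this section and the next we assume that
\begin{equation}\label{strict}
H\in C^2(\R^{2n}),\qquad H''>0\text{ everywhere},\qquad H(0)=0,\quad\nabla H(0)=0 .
\end{equation}
Let $X$ be the Hilbert space of $T$-periodic $H^1$ loops in $\R^{2n}$ modulo constants, with norm $\|\dot x\|_{L^2(0,T)}$. The quadratic form $a$ is well defined and continuous on $X$.

Let $z$ be a nonconstant $T$-periodic solution of \eqref{HS}. It is of class $C^2$, its energy $H(z)$ is constant, and by convexity
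\begin{equation}\label{star}
\omega(z,\dot z)=z\cdot\nabla H(z)\ge H(z)>0 .
\end{equation}
Ekeland's index $\ind(z)$, see \cite{Ek}, is the supremum of the dimensions of the subspaces of $X$ on which
\[
Q_z(\xi)=\int_0^TH''(z)^{-1}J\dot\xi\cdot J\dot\xi\,dt-a(\xi)
\]
is negative definite.

We call a real $T$-periodic step function $\psi$ \emph{admissible} if
\[
\int_0^T\psi\,dt=0\qquad\text{and}\qquad\int_0^T\psi\dot z\,dt=0 .
\]
For such $\psi$, let $u$ be its primitive with mean zero, and set
\[
\eta_\psi(t)=\int_0^t\psi\dot z,\qquad\xi_\psi=u\dot z-\eta_\psi .
\]
These are $T$-periodic Lipschitz loops which depend linearly on $\psi$, and $\dot\xi_\psi=u\ddot z$. Multiples of the velocity are classical test fields in the theory of conjugate points; see \cite{DW} for a recent use. The correction by $\eta_\psi$ produces the following identity.

\begin{lemma}\label{identity}
For every admissible $\psi$ we have $Q_z(\xi_\psi)=-a(\eta_\psi)$.
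\end{lemma}

\begin{proof}
Write $\xi=\xi_\psi$ and $\eta=\eta_\psi$. Differentiating \eqref{HS} gives $-J\ddot z=H''(z)\dot z$. So the first term of $Q_z(\xi)$ equals $\int_0^Tu^2\omega(\dot z,\ddot z)\,dt$. On the other hand,
\[
a(\xi)=\int_0^Tu^2\omega(\dot z,\ddot z)\,dt-\int_0^T\omega(\eta,\dot\xi)\,dt .
\]
Integrate by parts and use $\omega(\dot\eta,u\dot z)=\psi u\,\omega(\dot z,\dot z)=0$. This gives
\[
-\int_0^T\omega(\eta,\dot\xi)\,dt=\int_0^T\omega(\dot\eta,u\dot z-\eta)\,dt=a(\eta),
\]
and the lemma follows.
\end{proof}

Consequently, if $a(\eta_\psi)>0$ for all nonzero $\psi$ in a $d$-dimensional space of admissible functions, then $\ind(z)\ge d$. We apply this twice. The first application is the estimate on which Theorem \ref{convex} rests.

\begin{lemma}\label{bound}
If $\ind(z)\le m$, then
\[
T\,H(z)\le a(z)\le8(n+1)^2(m+1)\,\|z\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
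The first inequality follows from \eqref{star}. Put $N=2n+2$, $\rho=\|z\|_\infty$ and $\sigma=a(z)/((m+1)N)$. The second inequality says that $\sigma\le2N\rho^2$. Suppose that $\sigma>2N\rho^2$.

Divide $[0,T]$ into $(m+1)N$ intervals, on each of which $\omega(z,\dot z)$ has integral $\sigma$. Group them into $m+1$ blocks of $N$ consecutive intervals. Consider one block, with division points $t_0<\dots<t_N$, and put $\Delta_j=z(t_j)-z(t_{j-1})$. The $2n+1$ linear equations
\[
\sum_{j=1}^N\psi_j(t_j-t_{j-1})=0,\qquad\sum_{j=1}^N\psi_j\Delta_j=0
\]
have a nonzero solution $(\psi_1,\dots,\psi_N)$. Let $\psi=\psi_j$ on $(t_{j-1},t_j)$, and $\psi=0$ on the rest of $[0,T]$. Then $\psi$ is admissible, $\eta_\psi$ vanishes outside the block, and
\[
\eta_\psi(t)=\sum_{l<j}\psi_l\Delta_l+\psi_j\big(z(t)-z(t_{j-1})\big)\qquad\text{on }[t_{j-1},t_j].
\]
Since $|\Delta_j|\le2\rho$ and $\sum_{l<j}|\psi_l\psi_j|\le\frac{N-1}2\sum_j\psi_j^2$, we obtain
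\begin{align*}
a(\eta_\psi)&=\sum_j\psi_j^2\big(\sigma-\omega(z(t_{j-1}),z(t_j))\big)+\sum_{l<j}\psi_l\psi_j\,\omega(\Delta_l,\Delta_j)\\
&\ge\big(\sigma-\rho^2-2(N-1)\rho^2\big)\sum_j\psi_j^2>0 .
\end{align*}
The loops $\eta_\psi$ which come from different blocks have nonoverlapping supports. So $a(\eta_\psi)>0$ for every nonzero $\psi$ in the span of the $m+1$ step functions just constructed. Hence $\ind(z)\ge m+1$, a contradiction.
\end{proof}

The second application recovers facts about multiple covers which are known from \cite{EH85}.

\begin{lemma}\label{covers}
If $z$ has period $T/k$ for an integer $k\ge2$, then $\ind(z)\ge k-1$. If $k=2$, there is $\xi\in X$ with $Q_z(\xi)<0$ and $\xi(\cdot+T/2)=-\xi$ in $X$.
\end{lemma}

\begin{proof}
Let $\psi=\psi_j$ on $((j-1)T/k,jT/k)$, $1\le j\le k$, where $\sum_j\psi_j=0$. Then $\psi$ is admissible, and $\eta_\psi=\psi_j(z-z(0))$ on the $j$-th interval. So $a(\eta_\psi)=\frac1ka(z)\sum_j\psi_j^2$, which is positive for $\psi\ne0$. If $k=2$, the shift by $T/2$ changes the sign of $\psi$, hence of $u$, hence of $\dot\xi_\psi=u\ddot z$.
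\end{proof}

\section{On the mountain pass point of the dual functional}\label{dual}

Put $\nu=2\pi/T$. In addition to \eqref{strict} we assume here that
\begin{equation}\label{infty}
H''=\lambda\,\mathrm{Id}\ \text{ outside a ball},\qquad\lambda>\nu,\quad\lambda\notin\nu\Z,
\end{equation}
and that, for some symplectic matrix $A$ and some $R_0>0$,
\begin{equation}\label{delta}
\delta:=\pi R_0^2-T\max_{A(B_{R_0})}H>0 .
\end{equation}
Let $G$ be the Legendre transform of $H$. Then $G\in C^2$, $G(0)=0$, $\nabla G=(\nabla H)^{-1}$, and $H''$ and $G''$ are bounded. Also $\nabla G(y)-y/\lambda$ is bounded, because $\nabla H(z)-\lambda z$ is. The dual action
\[
\Phi(x)=\int_0^TG(-J\dot x)\,dt-\tfrac12a(x)
\]
is of class $C^1$ on $X$, with
\[
\Phi'(x)\xi=\int_0^T\big(\nabla G(-J\dot x)-x\big)\cdot(-J\dot\xi)\,dt .
\]
If $x$ is a critical point, then $z=\nabla G(-J\dot x)$ differs from $x$ by a constant. Thus $z$ is a $T$-periodic solution of \eqref{HS}, and $\Phi(x)=\mathcal A(z)$.

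For all $y,\xi\in X$ the function $t\mapsto\Phi(y+t\xi)$ is of class $C^2$. Its second derivative at $0$ is
\[
\Phi''(y)[\xi]=\int_0^TG''(-J\dot y)J\dot\xi\cdot J\dot\xi\,dt-a(\xi).
\]
Since $G''$ is bounded and continuous, this expression is continuous in $(y,\xi)\in X\times X$, by dominated convergence. At a critical point, $\Phi''(x)=Q_z$.

\begin{lemma}\label{geometry}
The functional $\Phi$ satisfies the Palais--Smale condition, and $\Phi(0)=0$. There is $e\in X$ with $\Phi(e)<0$ such that $\max\Phi\ge\delta$ on every path from $0$ to $e$.
\end{lemma}

\begin{proof}
Suppose that $\Phi'(x_k)\to0$, and take representatives $x_k$ with mean zero. There are constants $c_k\in\R^{2n}$ such that
\begin{equation}\label{ps}
\nabla G(-J\dot x_k)-x_k-c_k\to0\quad\text{in }L^2 .
\end{equation}
Hence the mean zero functions $-J\dot x_k/\lambda-x_k$ are bounded in $L^2$. On the Fourier mode $\exp(il\nu t)$, $l\ne0$, this operator acts as multiplication by $l\nu/\lambda-1$, which has modulus at least $c|l|$ by \eqref{infty}. So $(x_k)$ is bounded in $X$, and then $(c_k)$ is bounded. Along a subsequence $x_k+c_k$ converges in $L^2$. By \eqref{ps} so does $\nabla G(-J\dot x_k)$. Applying the Lipschitz map $\nabla H$, we see that $\dot x_k$ converges in $L^2$.

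Next put $\ell(x)=\int_0^T|A^{-1}\dot x|\,dt$ and $M=\max_{A(B_{R_0})}H$. By the definition of $G$ we have $G(y)\ge R_0|A^\top y|-M$. Since $A$ is symplectic, $A^\top J=JA^{-1}$ and $a(x)=a(A^{-1}x)$. The isoperimetric inequality, which is Wirtinger's inequality for a loop parametrized with constant speed, gives $a(A^{-1}x)\le\ell(x)^2/2\pi$. Therefore
\[
\Phi(x)\ge R_0\,\ell(x)-\frac{\ell(x)^2}{4\pi}-TM ,
\]
and the right-hand side equals $\delta$ when $\ell(x)=2\pi R_0$. Finally, for $e(t)=(\rho\exp(i\nu t),0,\dots,0)$ we have
\[
\Phi(e)\le\tfrac12T\nu\rho^2(\nu/\lambda-1)+C\rho .
\]
For large $\rho$ this is negative, and $\ell(e)>2\pi R_0$.
\end{proof}

The next lemma is essentially due to Ekeland and Hofer \cite{EH85,EH87}; see also \cite{Ho} and \cite[Chapter IV]{Ek}. We give a proof because our hypotheses differ from theirs.

\begin{lemma}\label{mp}
Under \eqref{strict}, \eqref{infty} and \eqref{delta}, system \eqref{HS} has a solution $z$ of minimal period $T$ with $\mathcal A(z)\ge\delta$ and $\ind(z)\le1$.
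\end{lemma}

\begin{proof}
Let $d\ge\delta$ be the infimum of $\max\Phi$ over the paths from $0$ to $e$, and let $\mathcal K$ be the compact set of critical points at level $d$. The deformation theorem \cite[Theorem II.3.4]{St} states that, for any neighborhood $\mathcal N$ of $\mathcal K$, there are $\eps>0$ and a homeomorphism of $X$ which fixes every point with $|\Phi-d|\ge d/2$ and maps $\{\Phi<d+\eps\}$ into $\{\Phi<d-\eps\}\cup\mathcal N$. In particular, $0$ and $e$ can be joined by a path in $\{\Phi<d\}\cup\mathcal N$.

Let $P_0$ be the path component of $0$ in $\{\Phi<d\}$, and let $P_1=\{\Phi<d\}\setminus P_0$. Both sets are open, and $e\in P_1$. Suppose that each point of $\mathcal K$ belongs to exactly one of $\overline{P_0}$ and $\overline{P_1}$. Then the compact sets $\mathcal K\cap\overline{P_j}$, $j=0,1$, have disjoint open neighborhoods $\mathcal N_j$ with $\mathcal N_j\cap P_{1-j}=\emptyset$. The open sets $P_0\cup\mathcal N_0\ni0$ and $P_1\cup\mathcal N_1\ni e$ are disjoint, and yet their union contains a path from $0$ to $e$. This is absurd.

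Hence some $x\in\mathcal K$ belongs to both closures or to neither. Let $z$ be the corresponding solution. It has action $d\ge\delta$, so it is nonconstant. If $x$ belongs to neither closure, it is a local minimum. Then $\ind(z)=0$, and $T$ is the minimal period by Lemma \ref{covers}.

Assume now that $x\in\overline{P_0}\cap\overline{P_1}$. Let $V\ne\{0\}$ be any finite dimensional subspace on which $Q_z$ is negative definite, and let $\Sigma$ be its unit sphere. By continuity there is $\rho>0$ such that $\Phi''(y)[\xi]<0$ whenever $\|y-x\|\le2\rho$ and $\xi\in\Sigma$. In particular $\Phi<d$ on $x+\rho\Sigma$. We claim that, for $\xi\in\Sigma$,
\begin{equation}\label{sides}
x+\rho\xi\ \text{ and }\ x-\rho\xi\ \text{ cannot be joined by a path in }\{\Phi<d\}.
\end{equation}
To see this, choose $\eps\in(0,\rho)$ such that $\Phi<d$ on the balls of radius $\eps$ around $x\pm\rho\xi$. Let $j\in\{0,1\}$, and take $y\in P_j$ with $\|y-x\|<\eps$. The function $t\mapsto\Phi(y+t\xi)$ is concave on $[-\rho,\rho]$, so it is at most $\Phi(y)<d$ on $[0,\rho]$ or on $[-\rho,0]$. Thus one of the points $y\pm\rho\xi$ lies in $P_j$, and so does one of the points $x\pm\rho\xi$. As this holds for both values of $j$, the claim follows.

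If $\dim V\ge2$, then $\Sigma$ is path connected, which contradicts \eqref{sides}. So $\ind(z)\le1$, and by Lemma \ref{covers} the minimal period of $z$ is $T$ or $T/2$. In the second case take $V=\R\xi$, with $\xi$ from that lemma normalized in $X$. The time shifts of $x+\rho\xi$ by $\tau\in[0,T/2]$ form a path from $x+\rho\xi$ to $x-\rho\xi$ on which $\Phi$ is constant. This again contradicts \eqref{sides}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{counter}]
For each of the stated values of $\mu$, Lemma \ref{squeeze} gives a symplectic diffeomorphism $\Psi$ with $\Psi(0)=0$ and $|\Psi(z)|^\mu\le C\jp{z}^2$ on $Z_1$. Apply Lemma \ref{stack} with
\[
\Lambda(s)=\max\{|\Psi(z)|^\mu:\ |z|^2\le2s\},
\]
and define $K$ and $K_0$ as in Section \ref{model}. Let $|z|^2\ge8$. If $z\in Z_1$, then $K(z)\ge|z|^2/4\ge c|\Psi(z)|^\mu$. If $z\notin Z_1$, then $r>\frac12$ in \eqref{K}, and $K(z)\ge\Lambda(s)\ge|\Psi(z)|^\mu$.

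Since $K_0\ge K-1$ and $\Psi$ is a homeomorphism of $\R^{2n}$, the function
\[
H=\frac{2\pi}{nT}\,K_0\circ\Psi^{-1}
\]
has the required growth. It is smooth, positive away from $0$, and $O(|z|^4)$ at $0$. Because $\Psi$ is symplectic, the $T$-periodic solutions for $H$ correspond to the $2\pi/n$-periodic solutions for $K_0$. By Lemma \ref{noorbit}, the only one is $z\equiv0$.
\end{proof}

For convex systems we prove the following more precise statement. Put
\[
\kappa_n=16(n+1)^2 .
\]

\begin{theorem}\label{local}
Let $D$ be a compact convex set with $A(B_{R_0})\subset D\subset B_{R_1}$, where $A$ is a symplectic matrix and $R_0>0$. Let $H$ be convex and of class $C^1$ on an open convex neighborhood of $D$, with $H\ge H(0)=0$. Suppose that
\begin{equation}\label{twist}
T\max_{A(B_{R_0})}H<\pi R_0^2\qquad\text{and}\qquad T\min_{\partial D}H>\kappa_nR_1^2 .
\end{equation}
Then \eqref{HS} has a nonconstant $T$-periodic solution in $D$ whose action is at least the number $\delta$ in \eqref{delta}. If (H3) holds on this neighborhood, then \eqref{HS} has a solution in $D$ of minimal period $T$.
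\end{theorem}

\begin{proof}
\emph{Step 1.} Assume first that $H$ is of class $C^2$ near $D$, with $H''>0$ at all points, including the origin. We show that there is a solution in $D$ which has minimal period $T$ and action at least $\delta$.

By \eqref{twist}, $D$ has a bounded open neighborhood $U$ such that $TH(z)>\kappa_n|z|^2$ on $U\setminus D$, and such that $H$ is $C^2$ with $H''>0$ on an open set $U'\supset\overline U$. Let $\zeta\in C_c^\infty(U')$ equal $1$ on $U$.

Each point of $\partial U$ lies outside some closed ball which contains $D$. By compactness there are finitely many such balls whose intersection misses $\partial U$. This intersection is convex and contains $D$, so it lies in $U$. For each of these balls, with center $z_0$ and radius $\rho$, form the function $f(|z-z_0|^2/2)$, where $f\ge0$ is smooth and convex, vanishes exactly on $(-\infty,\rho^2/2]$, and has $f'=1$ near infinity. Let $b$ be the average of these functions. Then $b$ is smooth, convex and nonnegative, $b=0$ on $D$, and $b''=\mathrm{Id}$ outside a ball. Outside $U$ we have $b\ge c\jp{z}^2$ and $b''\ge c\,\mathrm{Id}$.

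It follows that, for large $\lambda\notin\nu\Z$, the function $\tilde H=\zeta H+\lambda b$ satisfies \eqref{strict}, \eqref{infty} and \eqref{delta}, coincides with $H$ on $D$, and obeys
\begin{equation}\label{outside}
T\tilde H(z)>\kappa_n|z|^2\qquad\text{for }z\notin D .
\end{equation}
Let $z$ be the solution for $\tilde H$ given by Lemma \ref{mp}, and let $E$ be its energy. Choose $t_0$ with $|z(t_0)|=\|z\|_\infty$. Lemma \ref{bound}, with $m=1$, gives
\[
TE=T\tilde H(z(t_0))\le\kappa_n|z(t_0)|^2 .
\]
By \eqref{outside}, $z(t_0)\in D$. Hence $TE\le\kappa_nR_1^2$, and by \eqref{twist} the orbit does not meet $\partial D$. So it stays in the interior of $D$, where it solves \eqref{HS}.

\emph{Step 2.} In general, choose functions $H_k$ of class $C^2$ near $D$, with $H_k''>0$, $H_k(0)=0$ and $\nabla H_k(0)=0$, such that $H_k\to H$ and $\nabla H_k\to\nabla H$ uniformly on $D$. To obtain them, mollify $H$, subtract the tangent plane at $0$, and add $|z|^2/k$. If (H3) holds, take instead
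\[
H_k(z)=H(z)+\eps_k\,\zeta_0(kz)\,|z|^2 ,
\]
where $\zeta_0$ is smooth, supported in $B_1$ and equal to $1$ on $B_{1/2}$, and $\eps_k\in(0,1)$ is so small that $H_k''>0$ on the shell $\frac1{2k}\le|z|\le\frac1k$.

For large $k$ the strict inequalities \eqref{twist} hold for $H_k$. Step 1 provides solutions $z_k$ for $H_k$ which lie in $D$, have minimal period $T$, and have action at least $\delta-o(1)$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a $T$-periodic solution $z$ of \eqref{HS} in $D$ with $\mathcal A(z)\ge\delta$. In particular $z$ is nonconstant, which proves the first assertion.

The solution $z$ never vanishes. Otherwise its energy would be $0=\min H$, so $\nabla H(z)\equiv0$ and $z$ would be constant. Hence $z_k$ avoids $B_{1/k}$ for large $k$ in the subsequence. Under (H3), such a $z_k$ solves \eqref{HS} itself, and it has minimal period $T$.
\end{proof}

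\begin{proof}[Proof of Theorem \ref{convex}]
For (ii), apply Theorem \ref{local} with $A=\mathrm{Id}$ and $D=B_{R_1}$. By (H1) and (H2), the inequalities \eqref{twist} hold when $R_0$ is small and $R_1$ is large.

For (i), we may translate $H$ and add a constant so that $H\ge H(0)=0$. Let $k$ be an integer with $(T/k)\max_{B_1}H\le1$. Apply Theorem \ref{local} with period $T/k$, $A=\mathrm{Id}$, $R_0=1$, and a large ball $D$. We get a nonconstant $T/k$-periodic solution $z_k$ with
\[
\int_0^{T/k}\Big(\tfrac12z_k\cdot\nabla H(z_k)-H(z_k)\Big)dt\ge\pi-1 .
\]
These solutions are $T$-periodic, and the last inequality forces $\|z_k\|_\infty\to\infty$ as $k\to\infty$.
\end{proof}

\section{Final remarks}\label{final}

Theorem \ref{local} has two further consequences. First, let $H$ be convex on a bounded open convex set containing $0$, satisfy (H1) and (H3) there, and tend to $+\infty$ at the boundary. Taking $D=\{H\le E\}$ with $E$ large, we see that every $T>0$ is a minimal period. Unlike the results on potential wells in \cite{AC,CEL}, this needs no information on the growth of the derivatives of $H$ near the boundary.

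Second, let $V\in C^1(\R^n)$ be convex and nonnegative, with $V(q)=o(|q|^2)$ at $0$ and $V(q)/|q|^2\to\infty$ at infinity. Then
\begin{equation}\label{second}
\ddot u+\nabla V(u)=0
\end{equation}
has a nonconstant $T$-periodic solution for every $T>0$. Indeed, with $u=q/L$, equation \eqref{second} is \eqref{HS} for $H=\frac12L^2|p|^2+V(q/L)$. If $TL^2>2\kappa_n$, the second inequality in \eqref{twist} holds for large balls. The first holds for small $R_0$ if we take $A(q,p)=(Mq,p/M)$ with $TL^2<2\pi M^2$.

The Hamiltonians of Theorem \ref{counter} are obtained by a change of variables which mixes positions and momenta, so they give no information on the following question.

\begin{open}
Does the last result remain true when $V$ is not convex?
\end{open}

The construction also has a natural limit in each fixed dimension. We have $K\le Cs$ on the tubes $\{r\le r_1\}$, so the volume of $\{H\le E\}$ grows at least linearly in $E$. Hence no choice of $\Psi$ can give an exponent $\mu>2n$.

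\begin{open}
For fixed $n\ge2$, is there a rate of growth which, together with (H1), makes every $T>0$ the period of a nonconstant solution of \eqref{HS}? Is $H(z)/|z|^{2n}\to\infty$ sufficient?
\end{open}

\end{document}
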